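\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,esint}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Car}[1]{\|#1\|_{\mathcal{C}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Quasiplanes and the distortion tensor]{Quasiplanes with bi-Lipschitz pieces\\ and the oscillation of the distortion tensor}
\author{Claude}
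\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65. Secondary 28A75, 54C20.}
\keywords{quasiconformal maps, quasiplanes, big pieces of bi-Lipschitz images, Carleson measures, extension theorems}

\begin{abstract}
Let $f$ be a quasiconformal map of $\RR^N$ and let $1\leq n\leq N-1$. We prove that the quasiplane $f(\RR^n)$ has big pieces of bi-Lipschitz images of $\RR^n$ whenever the mean oscillation of the distortion tensor of $f$ satisfies a square Carleson condition along $\RR^n$. This weakens the hypothesis of a theorem of Azzam, Badger, and Toro and settles the case of quasilines, which they left open. We also prove a converse. In codimension one, a quasiplane has big pieces if and only if it is the image of $\RR^n$ under a map satisfying the condition. In any codimension, the same is true once $n$ dimensions are added to the ambient space.
\end{abstract}

\maketitle
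\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A quasiconformal map $f:\RR^N\to\RR^N$ ($N\geq2$) is differentiable almost everywhere. However, the subspace $\RR^n=\RR^n\times\{0\}$ ($1\leq n\leq N-1$) is a null set, and its image may be as rough as a snowflake. This image is called a \emph{quasiplane}, or a \emph{quasiline} if $n=1$. We ask which conditions on $f$ correspond to the presence of large rectifiable sets in $f(\RR^n)$.

We write $B^k(x,r)$ for a closed ball in $\RR^k$, $|E|$ for Lebesgue measure, and $\Haus^n$ for Hausdorff measure. An unbounded set $\Sigma\subset\RR^N$ has \emph{big pieces of bi-Lipschitz images of $\RR^n$} (BPBI) if there are $L\geq1$ and $\alpha>0$ such that, for all $\xi\in\Sigma$ and $s>0$, some subset of $\Sigma\cap B^N(\xi,s)$ of $\Haus^n$ measure at least $\alpha s^n$ is $L$-bi-Lipschitz equivalent to a subset of $\RR^n$. No upper bound on the measure of $\Sigma$ is assumed. For $b:\RR^n\times(0,\infty)\to[0,\infty)$, define the Carleson norm by
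\[
\Car{b}^2=\sup_{x_0\in\RR^n,\ r_0>0}\ \fint_{B^n(x_0,r_0)}\int_0^{r_0}b(x,r)^2\,\frac{dr}{r}\,dx .
\]
Finally, let $1+\tH_f(x,r)$ be the supremum of $|f(z)-f(a)|/|f(z')-f(a)|$ over all $z,z',a\in B^N(x,r)$ with $0<|z-a|\leq|z'-a|$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.4]{ABT}}]\label{t:abt}
Suppose $2\leq n\leq N-1$. If $f:\RR^N\to\RR^N$ is quasiconformal and $\Car{\tH_f}<\infty$, then $f(\RR^n)$ has BPBI. The bi-Lipschitz constant tends to $1$ as $\Car{\tH_f}\to0$.
\end{theorem}

The case $n=1$ is left open in \cite{ABT}. Moreover, the hypothesis is far from necessary: it fails for every linear map that is not a similarity. In the plane there is a complete theory in terms of the Beltrami coefficient $\mu$. By work of Astala and Zinsmeister \cite{AZ}, Bishop and Jones \cite{BJ}, and MacManus \cite{Mac}, the condition that $|\mu|^2\,dx\,dy/|y|$ be a Carleson measure describes the quasidisks that contain large chord-arc subdomains at every location and scale. Semmes \cite{Se} showed that a small Carleson norm gives a chord-arc curve. For $n\geq2$, Azzam \cite{Az} characterized BPBI in terms of the affine approximation of the restriction $f|_{\RR^n}$. His theorem involves only the boundary values, not the dilatation of the ambient map, and the characterization fails for $n=1$.

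Our condition involves only the \emph{distortion tensor} $G_f=G(Df)$, where $G(A)=|\det A|^{-2/N}A^TA$. With the Hilbert--Schmidt norm on matrices, put
\[
\gamma_f(z,r)=\min_{H\in\RR^{N\times N}}\left(\fint_{B^N(z,r)}|G_f-H|^2\right)^{1/2}.
\]
For coefficients of elliptic operators, $\Car{\gamma_f}<\infty$ is known as a weak Dahlberg--Kenig--Pipher condition; see \cite{KP,DLM}. It does not ask $f$ to be nearly conformal anywhere.

We say that $\varphi:\RR^n\to\RR^D$ is \emph{$L$-bi-Lipschitz on $E$ at the scale of a ball $B$} if
\[
L^{-1}\leq\frac{|\varphi(x)-\varphi(x')|}{|x-x'|}\cdot\frac{\diam B}{\diam\varphi(B)}\leq L\quad\text{for all distinct }x,x'\in E.
\]
The first main result is a sufficient condition for BPBI in every dimension and codimension.

\begin{theorem}\label{t:main}
Suppose $1\leq n\leq N-1$. Let $f:\RR^N\to\RR^N$ be $K$-quasiconformal, with $M=\Car{\gamma_f}<\infty$.
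\begin{enumerate}
\item For every ball $B\subset\RR^n$ and $0<\tau<1$, there is a compact set $E\subset B$ with $|B\setminus E|\leq\tau|B|$ on which $f$ is $L$-bi-Lipschitz at the scale of $B$, where
\[
L=C(2/\tau)^{C(M+M^2)},\qquad C=C(N,K).
\]
In particular, $f(\RR^n)$ has BPBI.
\item If $\varepsilon>0$ and $M\leq M_0(N,K,\varepsilon)$, then $f(\RR^n)$ is Ahlfors $n$-regular and has BPBI with bi-Lipschitz constant $1+\varepsilon$. In particular, it is uniformly rectifiable.
\end{enumerate}
\end{theorem}

Let $K_f(z)$ denote the pointwise maximal dilatation of $f$.

\begin{corollary}\label{c:main}
Suppose $1\leq n\leq N-1$, and let $f:\RR^N\to\RR^N$ be quasiconformal.
\begin{enumerate}
\item Theorem \ref{t:abt} holds also for $n=1$, with constants depending only on $N$ and $\Car{\tH_f}$.
\item The quasiplane $f(\RR^n)$ has BPBI if
\[
\sup_{x\in\RR^n,\ r>0}\ \frac1{r^n}\int_{B^N(x,r)}\frac{(K_f(z)-1)^2}{\dist(z,\RR^n)^{N-n}}\,dz<\infty .
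\]
\item The quasiplane $f(\RR^n)$ is $n$-rectifiable and has locally finite $\Haus^n$ measure if
\[
\int_0^1\sup_{x\in B^n(x_0,1)}\ \esssup_{B^N(x,r)}\,(K_f-1)^2\,\frac{dr}{r}<\infty\quad\text{for all }x_0\in\RR^n .
\]
\end{enumerate}
\end{corollary}

Badger, Gill, Rohde, and Toro \cite[Theorem 1.1]{BGRT} treated quasispheres under the analogue of (3) with an additional factor $\log^2(1/(K_f-1))$, and asked whether this factor is needed. After M\"obius changes of variable, (3) shows that it is not needed for rectifiability and finite measure.

The second main result is a converse to Theorem \ref{t:main}.

\begin{theorem}\label{t:char}
Suppose $1\leq n\leq N-1$, and let $\Sigma=f(\RR^n)$ be a quasiplane in $\RR^N$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has BPBI.
\item[(b)] $\Sigma\times\{0\}=g(\RR^n)$ for a quasiconformal $g:\RR^{N+n}\to\RR^{N+n}$ with $\Car{\gamma_g}<\infty$.
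\end{enumerate}
If $n=N-1$, they are also equivalent to
\begin{enumerate}
\item[(c)] $\Sigma=g(\RR^n)$ for a quasiconformal $g:\RR^N\to\RR^N$ with $\Car{\gamma_g}<\infty$.
\end{enumerate}
If $n\geq2$, one can take $g=f$ on $\RR^n$. The equivalence of {\rm(a)} and {\rm(b)} holds for the image of any quasisymmetric embedding $\RR^n\to\RR^N$.
\end{theorem}

One question remains. We do not know whether (a) implies (c) when $n\leq N-2$, that is, whether the extra dimensions in (b) can always be dropped.

Sections \ref{s:pre1} and \ref{s:pre2} collect background. In \S\ref{s:outline} we state the new ingredients and deduce the main results from them. The ingredients are proved in \S\S\ref{s:decay}--\ref{s:lines}. We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends only on the dimensions and on the constants in the hypotheses of the statement being proved, unless indicated otherwise. We write $a\sim b$ if $a\lesssim b\lesssim a$. The linear part of an affine map $A$ is $A'$, and $N_r(U)$ is the open $r$-neighborhood of $U$.

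\section{Preliminaries I: quasisymmetric and quasiconformal maps}\label{s:pre1}

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $\varphi:\RR^k\to\RR^D$ is \emph{$\eta$-quasisymmetric} if $|x-a|\leq t|x'-a|$ implies $|\varphi(x)-\varphi(a)|\leq\eta(t)|\varphi(x')-\varphi(a)|$. For such a map, put
\[
\rho_\varphi(x,r)=\frac{\diam\varphi(B^k(x,r))}{r},\qquad
\omega_\varphi(x,r)=\frac1{r\rho_\varphi(x,r)}\min_{A\text{ affine}}\left(\fint_{B^k(x,r)}|\varphi-A|^2\right)^{1/2}.
\]
Note that $\omega_\varphi\leq1$. For a map $f$ of $\RR^N$, the quantity $\omega_f$ is computed on $N$-dimensional balls, even when $x\in\RR^n$. We use the following facts freely; see \cite[Chapters 10, 11]{He}.
\begin{enumerate}
\item[(Q1)] There is $\alpha\in(0,1]$ such that, for balls $B'\subset B$ of radii $r'$ and $r$,
\[
(r'/r)^{1/\alpha}\lesssim\frac{\diam\varphi(B')}{\diam\varphi(B)}\lesssim(r'/r)^{\alpha}.
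\]
Also, $|\varphi(x)-\varphi(x')|\sim|x-x'|\,\rho_\varphi(x,|x-x'|)$.
\item[(Q2)] The set $\varphi^{-1}(B^D(\varphi(x),s))$ lies between two balls centered at $x$ whose images have diameter $\sim s$.
\item[(Q3)] The $\eta$-quasisymmetric maps with $\varphi(0)=0$ and $\rho_\varphi(0,1)=1$ form a compact family under locally uniform convergence.
\end{enumerate}

An embedding $f$ of an open subset of $\RR^N$ into $\RR^N$ is \emph{$K$-quasiconformal} if $f\in W^{1,N}_{\mathrm{loc}}$ and, almost everywhere,
\[
K_f:=\max\{s_N^N/|J_f|,\ |J_f|/s_1^N\}\leq K,
\]
where $s_1\leq\dots\leq s_N$ are the singular values of $Df$. Then $G_f$ takes values in a compact set of positive definite matrices, and $|G_f-I|\lesssim K_f-1$. A $K$-quasiconformal map of $\RR^N$ is $\eta$-quasisymmetric with $\eta=\eta_{N,K}$, and is a similarity if $K=1$. Its Jacobian satisfies a reverse H\"older inequality \cite{Ge}. Locally uniform limits of such maps are $K$-quasiconformal or constant. A homeomorphism that is $K$-quasiconformal off a proper subspace is $K$-quasiconformal \cite[Theorem 35.1]{Va}.

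\begin{lemma}\label{l:unif}
Let $\varphi:\RR^k\to\RR^D$ be $\eta$-quasisymmetric, $\Lambda\geq1$, and $\varepsilon>0$. There is $\varepsilon_0=\varepsilon_0(\eta,k,D,\Lambda,\varepsilon)>0$ such that if $\omega_\varphi(x,\Lambda r)\leq\varepsilon_0$, then the minimizing affine map $A$ satisfies
\[
|\varphi-A|\leq\varepsilon r\rho_\varphi(x,r)\ \text{ on }B^k(x,\Lambda r),\qquad |A'v|\sim\rho_\varphi(x,r)|v|\ \text{ for all }v.
\]
The constants in the last estimate do not depend on $\Lambda$ or $\varepsilon$.
\end{lemma}

\begin{proof}
After normalization, the maps $\varphi-A$ are equicontinuous on $B^k(x,\Lambda r)$ by (Q3), so they are uniformly small when they are small in $L^2$. The second estimate follows from the first, with $\varepsilon$ small, and (Q1).
\end{proof}

We also need Sullivan's deformation theorem, in the quantitative form given by Tukia and V\"ais\"al\"a. It holds in every dimension, and $\delta$ does not depend on $K$.

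\begin{theorem}[{\cite{Su}, \cite[\S3]{TV81}}]\label{t:sullivan}
Let $\Omega\subset\RR^N$ be open, $F\subset\Omega$ compact, and $\varepsilon>0$. There is $\delta=\delta(\Omega,F,\varepsilon)>0$ such that every $K$-quasiconformal embedding $h:\Omega\to\RR^N$ with $|h-\id|\leq\delta$ agrees on $F$ with a $K'$-quasiconformal homeomorphism $h'$ of $\RR^N$ with $|h'-\id|\leq\varepsilon$. Here $K'$ depends only on $\Omega$, $F$, $\varepsilon$, and $K$.
\end{theorem}

\section{Preliminaries II: Carleson conditions and bi-Lipschitz pieces}\label{s:pre2}

Let $b$ be $\gamma_f$ or one of the functions $\omega$. If the ball with center $x$ and radius $r$ lies in the ball with center $x'$ and radius $r'\leq Cr$, then $b(x,r)\lesssim_C b(x',r')$. It follows that, on $\RR^n\times(0,\infty)$,
\begin{equation}\label{e:mono}
\sup b\lesssim\Car{b},\qquad \Car{b(\cdot,s\,\cdot)}^2\lesssim(1+\log s)\Car{b}^2\quad(s\geq1).
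\end{equation}

A quasisymmetric map $\varphi:\RR^n\to\RR^D$ \emph{has big pieces} if there are $\alpha$ and $L$ such that every ball $B$ contains a compact set $E$ with $|E|\geq\alpha|B|$ on which $\varphi$ is $L$-bi-Lipschitz at the scale of $B$. By (Q2), this implies that $\varphi(\RR^n)$ has BPBI. The converse is part of the main theorem of \cite{Az}.

\begin{theorem}[Azzam]\label{t:azzam}
If $n\geq2$, $\varphi:\RR^n\to\RR^D$ is quasisymmetric, and $\varphi(\RR^n)$ has BPBI, then $\varphi$ has big pieces.
\end{theorem}

For $n\geq2$, the next lemma is also contained in \cite{Az}. We give a proof that covers $n=1$.

\begin{lemma}\label{l:dorr}
If a quasisymmetric map $\varphi:\RR^n\to\RR^D$ has big pieces, then $\Car{\omega_\varphi}<\infty$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r_0$, normalize so that $\diam\varphi(B)=\diam B$, and let $E\subset B$ be as in the definition. Let $E'$ be the compact set of $x\in E$ with $|E\cap B^n(x,t)|\geq\beta t^n$ for all $t\leq r_0$. By the Besicovitch covering theorem, $|E\setminus E'|\lesssim\beta|B|$. Fix $\beta\sim1$ so that $|E'|\geq|E|/2$. For $x\in E'$ and $t\leq r_0$, the set $E$ contains a point at distance $\sim t$ from $x$. Hence $\rho_\varphi(x,t)\sim1$ for $x\in E'$ and $t\leq3r_0$.

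Extend $\varphi|_{E'}$ to a map $\tilde\varphi$ that is Lipschitz with constant $\lesssim1$ and is constant off $3B$. On $2B$ we have $|\varphi-\tilde\varphi|\lesssim d:=\dist(\cdot,E')$. Thus, for $x\in E'$ and $t\leq r_0$,
\[
\omega_\varphi(x,t)^2\lesssim t^{-2}\min_A\fint_{B^n(x,t)}|\tilde\varphi-A|^2+t^{-2}\fint_{B^n(x,t)}d^2 .
\]
Integrate over $E'\times(0,r_0)$ against $dx\,dt/t$. By Dorronsoro's theorem \cite{Do}, the first term contributes $\lesssim\|D\tilde\varphi\|_2^2\lesssim|B|$. The second contributes $\lesssim\int_{2B}d(z)^2\int_{d(z)}^\infty t^{-3}\,dt\,dz\lesssim|B|$. So $\int_0^{r_0}\omega_\varphi(x,t)^2\,dt/t\lesssim1$ on half of $E'$.

For a dyadic cube $Q$ of side $\ell$, let $b_Q$ be the supremum of $\omega_\varphi^2$ on $Q\times[\ell/2,\ell]$. By what we have shown, every dyadic cube $R$ has a subset of measure $\gtrsim|R|$ on which $\sum_{Q\subset R}b_Q1_Q\lesssim1$. By the John--Nirenberg type lemma \cite[Lemma IV.1.12]{DS}, this implies $\sum_{Q\subset R}b_Q|Q|\lesssim|R|$ for all $R$.
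\end{proof}

Write points of $\RR^N$ as $(x,y)\in\RR^n\times\RR^{N-n}$, and let
\[
W(x,t)=\{(x',y):|x'-x|<t,\ t/4<|y|<t\}.
\]
Let $\osc_g(x,t)$ be the essential oscillation of $G_g$ on $W(x,t)$.

\begin{lemma}\label{l:osc}
If $g:\RR^N\to\RR^N$ is quasiconformal and $\osc_g\leq b$, then $\Car{\gamma_g}\lesssim\Car{b}$.
\end{lemma}

\begin{proof}
Let $z_0\in W(x,t)$ and $z=(x',y)\in B^N(x,t)$ be Lebesgue points of $G_g$, with $2^{-k-1}t\leq|y|<2^{-k}t$. In the chain of open sets $W(x,t),W(x',t),W(x',t/2),\dots,W(x',2^{-k}t)$, consecutive members intersect. Hence $|G_g(z)-G_g(z_0)|\leq b(x,t)+\sum_{j=0}^kb(x',2^{-j}t)$. Square, use the Cauchy--Schwarz inequality, and average over $z$. This gives
\[
\gamma_g(x,t)^2\lesssim b(x,t)^2+\sum_{j\geq0}2^{-j/2}\fint_{B^n(x,t)}b(x',2^{-j}t)^2\,dx'.
\]
Now integrate and apply Fubini's theorem.
\end{proof}

\section{New ingredients and proofs of the main theorems}\label{s:outline}

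\subsection{From the distortion tensor to bi-Lipschitz pieces}
The first ingredient bounds the distance from $f$ to affine maps \emph{linearly} in terms of $\gamma_f$. It is a relative of the stability theorems for conformal maps of Reshetnyak \cite{Re} and of Faraco and Zhong \cite{FZ}. Here $K$ is arbitrary and $G_f$ need not be close to $I$.

\begin{proposition}\label{p:decay}
There are $\theta\in(0,1/2)$ and $\Lambda\geq1$, depending only on $N$ and $K$, such that every $K$-quasiconformal $f:\RR^N\to\RR^N$ satisfies
\[
\omega_f(z,\theta r)\leq\tfrac12\,\omega_f(z,r)+\Lambda^{N+1}\gamma_f(z,\Lambda r)\quad\text{for all }z\in\RR^N,\ r>0.
\]
\end{proposition}

The second ingredient is a quantitative counterpart of Azzam's theorem \cite{Az} that a Carleson condition on affine approximation yields big pieces. Its proof is different, and uses integration by parts in the spirit of \cite{FKP}.

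\begin{proposition}\label{p:pieces}
Let $f:\RR^N\to\RR^N$ be $K$-quasiconformal, $B=B^n(x_0,r_0)$, and $\delta>0$. Suppose that $b=\omega_f$ satisfies
\begin{equation}\label{e:local}
b(x,r)\leq\delta\quad\text{and}\quad\fint_{B^n(x,r)}\int_0^rb(x',t)^2\,\frac{dt}t\,dx'\leq\delta^2\qquad\text{for }x\in20B,\ r\leq20r_0 .
\end{equation}
Then the sets $E$ of Theorem \ref{t:main}(1) exist in $B$, with $\delta$ in place of $M$. If $\delta\leq\delta_0(N,K,\varepsilon)$, then $\Haus^n(f(B))\lesssim(\diam f(B))^n$, and $f(B)$ has a subset of measure $\gtrsim(\diam f(B))^n$ that is $(1+\varepsilon)$-bi-Lipschitz equivalent to a subset of $\RR^n$.
\end{proposition}

\subsection{Extension theorems and reparameterization}
The converse rests on two extension theorems. Neither assumes a Carleson condition.

\begin{theorem}\label{t:ext1}
Suppose $n=N-1$. Let $f:\RR^N\to\RR^N$ be $K$-quasiconformal and put $\varphi=f|_{\RR^n}$. There is a $K'$-quasiconformal $g:\RR^N\to\RR^N$ such that $g=\varphi$ on $\RR^n$ and
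\begin{equation}\label{e:ext}
\osc_g(x,t)\leq C\omega_\varphi(x,\Lambda t)\quad\text{for all }x\in\RR^n,\ t>0.
\end{equation}
The constants $K'$, $C$, and $\Lambda\geq1$ depend only on $N$ and $K$.
\end{theorem}

\begin{theorem}\label{t:ext2}
Let $\varphi:\RR^n\to\RR^D$ be $\eta$-quasisymmetric. There is a $K'$-quasiconformal $g:\RR^{n+D}\to\RR^{n+D}$ such that $g(x,0)=(\varphi(x),0)$ for $x\in\RR^n$ and \eqref{e:ext} holds. The constants depend only on $n$, $D$, and $\eta$.
\end{theorem}

Theorem \ref{t:azzam} is false for $n=1$, since quasisymmetric maps of the line can be singular \cite{BA}. The last ingredient shows that a change of parameter repairs this.

\begin{proposition}\label{p:repar}
If $\varphi:\RR\to\RR^D$ is quasisymmetric and $\varphi(\RR)$ has BPBI, then there is a quasisymmetric homeomorphism $\kappa$ of $\RR$ such that $\varphi\circ\kappa^{-1}$ has big pieces.
\end{proposition}

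\subsection{Proofs of Theorem \ref{t:main}, Corollary \ref{c:main}, and Theorem \ref{t:char}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\omega_f\leq1$, iterating Proposition \ref{p:decay} toward large scales gives
\[
\omega_f(x,r)\lesssim\sum_{k\geq1}2^{-k}\gamma_f(x,\Lambda\theta^{-k}r).
\]
By \eqref{e:mono}, both $\Car{\omega_f}$ and the supremum of $\omega_f$ on $\RR^n\times(0,\infty)$ are $\lesssim M$. If $M=0$, then $f$ is affine and there is nothing to prove. Otherwise Proposition \ref{p:pieces} applies in every ball with $\delta=CM$. The assertions about $f(\RR^n)$ follow from it and (Q2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) The function $\tH_f$ increases with the ball, so $\sup\tH_f\lesssim_N\Car{\tH_f}$. Almost everywhere in $B^N(x,r)$ we have $s_N/s_1\leq1+\tH_f(x,r)$. Hence $K$ is bounded in terms of $N$ and $\Car{\tH_f}$, and $\gamma_f\lesssim\tH_f$. Apply Theorem \ref{t:main}.

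(2) Take $H=I$ in the definition of $\gamma_f$. By Fubini's theorem,
\[
\int_{B^n(x_0,r_0)}\int_0^{r_0}\gamma_f(x,r)^2\,\frac{dr}r\,dx\lesssim\int_{B^N(x_0,2r_0)}(K_f(z)-1)^2\int_{\dist(z,\RR^n)}^\infty r^{n-N}\,\frac{dr}r\,dz\lesssim r_0^n .
\]

(3) Let $e(r)$ be the supremum of $\omega_f(x,r)$ over $x\in B^n(x_0,1)$. By Proposition \ref{p:decay} and Minkowski's inequality, the norms of $e$ in $L^2((s,1),dr/r)$ stay bounded as $s\to0$. It follows also that $e(r)\to0$. So \eqref{e:local} holds with $\delta=\delta_0(N,K,1)$ for all small balls near $x_0$. Thus $f(\RR^n)$ has locally finite measure, and at each of its points a rectifiable subset has positive upper density. By the density theorem for Hausdorff measures, the purely unrectifiable part is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
By Theorem \ref{t:main}, each of (b) and (c) implies (a). Assume (a), and let $\varphi$ be the given parameterization of $\Sigma$. If $n\geq2$, then $\varphi$ has big pieces by Theorem \ref{t:azzam}. If $n=1$, use Proposition \ref{p:repar} to replace $\varphi$ by a map $\varphi\circ\kappa^{-1}$ with big pieces. When $N=2$, the new map is again the restriction of a quasiconformal map of the plane, because $\kappa$ has a quasiconformal extension \cite{BA}.

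Lemma \ref{l:dorr} gives $\Car{\omega_\varphi}<\infty$. Let $g$ be given by Theorem \ref{t:ext2} for (b), and by Theorem \ref{t:ext1} for (c). Then $\Car{\gamma_g}<\infty$ by \eqref{e:ext}, \eqref{e:mono}, and Lemma \ref{l:osc}.
\end{proof}

\section{Affine approximation of quasiconformal maps}\label{s:decay}

We prove Proposition \ref{p:decay} by a blow-up argument. The main point is a Caccioppoli inequality in which $|G_F-I|^2$ is not multiplied by any power of $|DF|$.

\begin{lemma}\label{l:cacc}
Let $F=\id+u$ be a sense-preserving $K$-quasiconformal map of $\RR^N$, with $|u|\leq1$ on $B^N(0,2c)$. Then, with a constant depending on $N$, $K$, and $c$,
\[
\int_{B^N(0,c)}|Du|^2\lesssim\int_{B^N(0,2c)}\left(|u|^2+|G_F-I|^2\right).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(A)=\det A-\tr A+N-1$. We claim that almost every value $A$ of $DF$ satisfies
\begin{equation}\label{e:alg}
|A-I|^2+|A-I|^N\leq C\,\mathcal N(A)+C'|G(A)-I|^2 .
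\end{equation}
Write $A=\lambda\hat A$ with $\lambda>0$ and $\det\hat A=1$, and put $G=G(A)=\hat A^T\hat A$. Both $\hat A$ and $G$ are bounded. Expanding $|\hat A-I|^2$ gives
\[
\mathcal N(A)=(\lambda^N-N\lambda+N-1)+\tfrac\lambda2|\hat A-I|^2-\tfrac\lambda2(\tr G-N).
\]
The first term is $\gtrsim|\lambda-1|^2+|\lambda-1|^N$. The eigenvalues $g_i$ of $G$ have product $1$, so $\tr G-N=\sum(g_i-1-\log g_i)\lesssim|G-I|^2$. Hence, for any $\varepsilon>0$,
\[
\lambda(\tr G-N)\leq\varepsilon|\lambda-1|^2+C_\varepsilon|G-I|^2 .
\]
Finally, treating $\lambda\geq1/2$ and $\lambda<1/2$ separately, we see that
\[
|A-I|^2+|A-I|^N\lesssim|\lambda-1|^2+|\lambda-1|^N+\lambda|\hat A-I|^2 .
\]
This proves \eqref{e:alg}.

Now $\mathcal N(I+Du)$ is the sum of the principal minors of $Du$ of orders $2,\dots,N$. Let $\zeta$ be a cutoff function for the two balls. Integrating the minors by parts,
\[
\int\zeta^N\mathcal N(I+Du)\lesssim\int\zeta^{N-1}|\nabla\zeta|\,|u|\left(|Du|+|Du|^{N-1}\right).
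\]
By Young's inequality and $|u|\leq1$, the right side is at most
\[
\varepsilon\int\zeta^N\left(|Du|^2+|Du|^N\right)+C_\varepsilon\int_{B^N(0,2c)}|u|^2 .
\]
Combine this with \eqref{e:alg} and absorb the first term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Fix a small $\theta$, to be specified in terms of $N$ and $K$. Suppose that the inequality fails with $\Lambda=j$ for a map $f_j$, for every $j\geq1$. We may assume that $z=0$, $r=1$, $f_j(0)=0$, and $\rho_{f_j}(0,1)=1$. Put $e_j=\omega_{f_j}(0,1)$, and let $A_j$ be the minimizing affine map. Let $\bar G_j$ be the mean of $G_{f_j}$ on $B^N(0,j)$. Since $\omega_{f_j}(0,\theta)\lesssim_\theta e_j$, we have $e_j>0$ and
\begin{equation}\label{e:small}
\|G_{f_j}-\bar G_j\|_{L^2(B^N(0,j))}=o(e_j).
\end{equation}
We pass to subsequences freely. Then $f_j\to f$ locally uniformly and $\bar G_j\to G_0$, where $G_0$ is positive definite and $\det G_0=1$.

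\emph{The limit is linear, and $G_f=G_0$.} To check this, precompose with $G_0^{-1/2}$, so that $G_0=I$. We have $|Df_j|^N=(\tr G_{f_j})^{N/2}|J_{f_j}|$, and the Jacobians are locally bounded in $L^p$ for some $p>1$. Hence, on every ball $B$,
\[
\int_B|Df|^N\leq\liminf\int_B|Df_j|^N=N^{N/2}\liminf|f_j(B)|\leq N^{N/2}\int_B|J_f| .
\]
By the arithmetic--geometric mean inequality, $f$ is $1$-quasiconformal. So it is a similarity, as claimed.

\emph{Linearization.} It follows that $e_j\to0$ and $A_j\to f$. There is $c=c(N,K)>0$ such that $A_j(B^N(0,1))\supset B^N(0,4c)$ for large $j$. Write $F_j=f_j\circ A_j^{-1}=\id+u_j$. Then $u_j\to0$ locally uniformly. For large $j$, the maps $F_j$ are sense-preserving and have dilatation bounded in terms of $K$. Put
\[
H_j=|\det A_j'|^{2/N}(A_j')^{-T}\bar G_j(A_j')^{-1},\qquad\sigma_j=e_j+|H_j-I|.
\]
Then $\sigma_j\to0$. In $L^2(B^N(0,4c))$ we have $\|u_j\|\lesssim e_j$ and, by \eqref{e:small}, $\|G_{F_j}-H_j\|=o(e_j)$. By Lemma \ref{l:cacc}, $w_j=u_j/\sigma_j$ is bounded in $W^{1,2}(B^N(0,2c))$. So we may assume that $w_j\to w$ in $L^2$ of this ball, that $(H_j-I)/\sigma_j\to S$, and that $e_j/\sigma_j\to\kappa$. Thus $\kappa+|S|=1$ and $\|w\|_{L^2}\lesssim\kappa$.

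By Taylor's theorem where $|Du_j|\leq1/2$, and because $G_{F_j}$ is bounded elsewhere,
\[
\left|G_{F_j}-I-\left(Du_j+Du_j^T-\tfrac2N(\Div u_j)I\right)\right|\lesssim|Du_j|^2 .
\]
Divide by $\sigma_j$. The right side tends to $0$ in $L^1$, and so
\begin{equation}\label{e:lin}
Dw+Dw^T-\tfrac2N(\Div w)I=S
\end{equation}
in the sense of distributions. If $\kappa=0$, then $w=0$ and $S=0$, which is impossible. So $\kappa>0$.

\emph{Conclusion.} The divergence of \eqref{e:lin} is $\Delta w+(1-2/N)\nabla\Div w=0$. Hence $\Div w$ is harmonic and $w$ is biharmonic. Therefore $|D^2w|\lesssim\kappa$ on $B^N(0,c)$. Let $T$ be the first-order Taylor polynomial of $w$ at $0$, and take $\theta<c$. The function
\[
f_j-(\id+\sigma_jT)\circ A_j=\sigma_j(w_j-T)\circ A_j
\]
has $L^2$ mean at most $(C\theta^2+o(1))e_j$ on $B^N(0,\theta)$, where $C=C(N,K)$. Also $\diam f_j(B^N(0,\theta))\to\theta$. So $\omega_{f_j}(0,\theta)\leq(C\theta+o(1))e_j$. This is a contradiction if $C\theta<1/2$.
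\end{proof}

\section{Construction of bi-Lipschitz pieces}\label{s:pieces}

\begin{lemma}\label{l:bmo}
Let $v$ and $V$ be a smooth function and a smooth $\RR^n$-valued field on $\RR^n\times(0,\infty)$ such that
\begin{equation}\label{e:struct}
t|\nabla_{x,t}v|+|V|\leq b,\qquad|\partial_tv-\Div_xV|\leq b^2/t,
\end{equation}
where $b$ satisfies \eqref{e:local}. Put $v^*(x)=\sup_{0<t\leq2r_0}|v(x,t)-v(x_0,r_0)|$ and $\delta_1=\delta+\delta^2$. Then
\[
|\{x\in B:v^*(x)>s\}|\leq Ce^{-s/(C\delta_1)}|B|\quad\text{for all }s>0,\qquad C=C(n).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:bmo}
\fint_{B^n(x,r)}|v(\cdot,\varepsilon)-v(x,r)|\lesssim\delta_1\quad\text{if }B^n(x,r)\subset10B\text{ and }0<\varepsilon\leq r.
\end{equation}
Let $\Phi(s)=(\delta^2+(s-v(x,r))^2)^{1/2}$, so that $|\Phi'|\leq1$ and $|\Phi''|\leq1/\delta$. Let $\zeta$ equal $1$ on $B^n(x,r)$ and vanish off $B^n(x,2r)$, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\lesssim1/r$. By \eqref{e:struct} and integration by parts,
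\[
\left|\frac d{dt}\int\zeta\,\Phi(v)\right|\leq\int|\nabla\zeta|\,b+\left(1+\frac1\delta\right)\int\zeta\,\frac{b^2}t .
\]
The integral of the right side over $\varepsilon<t<r$ is $\lesssim\delta_1r^n$. At $t=r$ we have $\Phi(v)\lesssim\delta$ on the support of $\zeta$. This proves \eqref{e:bmo}.

Let $v_\varepsilon=v(\cdot,\varepsilon)-v(x_0,r_0)$, where $\varepsilon\leq r_0$. Its mean oscillation is $\lesssim\delta_1$ on every ball in $10B$. This follows from \eqref{e:bmo} for radii at least $\varepsilon$, and from the gradient bound for smaller radii. Also $\fint_{3B}|v_\varepsilon|\lesssim\delta_1$. By the John--Nirenberg inequality, $h=1_{3B}\exp(|v_\varepsilon|/C\delta_1)$ has integral $\lesssim|B|$. For $x\in B$ and $\varepsilon\leq t\leq2r_0$, estimate \eqref{e:bmo} and Jensen's inequality give
\[
\exp\left(\frac{|v(x,t)-v(x_0,r_0)|}{C\delta_1}\right)\lesssim\fint_{B^n(x,t)}h .
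\]
Apply the weak type $(1,1)$ maximal inequality and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pieces}]
Let $\psi\geq0$ be a smooth radial function with integral $1$ supported in $B^N(0,1)$. Put $\psi_t=t^{-N}\psi(\cdot/t)$ and $f_t=f*\psi_t$. For $x\in\RR^n$, let $a(x,t)=D_xf_t(x)$ be the $N\times n$ matrix of derivatives along $\RR^n$, and put
\[
\beta(x,t)^2=t^{-2}\int|f(z)-f_t(x)-Df_t(x)(z-x)|^2\,\psi_t(x-z)\,dz,\qquad\lambda^2=|a|^2+\beta^2 .
\]
Write $\rho=\rho_f$ and $\omega=\omega_f$. Then $\lambda\sim\rho$. Indeed, by (Q3) it suffices to see that $\lambda\neq0$. But if $\lambda=0$, then $f$ is affine and not injective on an open set.

Adding an affine map to $f$ does not change $\partial_tf_t$, $\nabla_{x,t}a$, or $\beta$. Subtracting the best affine approximation on $B^N(x,t)$, we find
\[
|\partial_tf_t|+t|\nabla_{x,t}a|\lesssim\omega\rho,\qquad t|\nabla_{x,t}(\beta^2)|\lesssim\omega^2\rho^2 .
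\]
Hence $t|\nabla_{x,t}\log\lambda|\lesssim\omega$. Since $\partial_ta=D_x\partial_tf_t$,
\[
\partial_t\log\lambda=\frac{\langle a,D_x\partial_tf_t\rangle}{\lambda^2}+O\!\left(\frac{\omega^2}t\right)=\Div_xV+O\!\left(\frac{\omega^2}t\right),\qquad V=\frac{a^T\partial_tf_t}{\lambda^2},
\]
and $|V|\lesssim\omega$. In the same way,
\[
\partial_t\frac{a_{ij}}\lambda=\Div_x\left(\frac{\partial_tf_t^i}\lambda\,e_j-\frac{a_{ij}}\lambda\,V\right)+O\!\left(\frac{\omega^2}t\right).
\]
So $v=\log\lambda$ and all the entries of $a/\lambda$ satisfy \eqref{e:struct} with $b=C\omega$, and Lemma \ref{l:bmo} applies to them. Put $\lambda_0=\lambda(x_0,r_0)$ and $a_0=a(x_0,r_0)$.

Let $E=\{x\in B:v^*(x)\leq s\}$, a compact set. For $x,x'\in E$, (Q1) gives $|f(x)-f(x')|\sim|x-x'|\lambda(x,|x-x'|)$. So $f$ is $Ce^s$-bi-Lipschitz on $E$ at the scale of $B$. Taking $s=C(\delta+\delta^2)\log(2/\tau)$ proves the first assertion.

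Now let $\delta$ be small. Then $\int_Be^{nv^*}\lesssim|B|$. Cover $B$ by the balls $B^n(x_i,t)$, where $\{x_i\}$ is a maximal $t$-separated subset of $B$, and let $t\to0$. This gives
\[
\Haus^n(f(B))\lesssim\liminf_{t\to0}\int_B\lambda(x,t)^n\,dx\lesssim\lambda_0^n|B|\sim(\diam f(B))^n .
\]
Next, let $E\subset B$ be the set where the maximal functions of $v$ and of all the entries of $a/\lambda$ are at most $\delta^{1/2}$. Then $|E|\geq|B|/2$, and $|a(x,t)-a_0|\lesssim\delta^{1/2}\lambda_0$ for $x\in E$ and $t\leq2r_0$. For $x,x'\in E$, apply Lemma \ref{l:unif} on $B^N(x,t)$ with $t=|x-x'|$. The minimizing map $A$ satisfies $|a(x,t)-A'|_{\RR^n}|\lesssim\delta\lambda_0$. Hence, as $\delta\to0$,
\[
|f(x')-f(x)-a_0(x'-x)|\leq o(1)\lambda_0|x-x'|.
\]
The same lemma on $B^N(x_0,r_0)$ gives $|a_0\xi|\sim\lambda_0|\xi|$ for $\xi\in\RR^n$. So $a_0\circ f^{-1}$ maps $f(E)$ into an $n$-plane with bi-Lipschitz constant $1+o(1)$, and $\Haus^n(f(E))\gtrsim\lambda_0^n|B|$.
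\end{proof}

\section{Extensions I: codimension one}\label{s:ext1}

Where $\varphi$ is nearly affine, it has an explicit extension along the normal direction, as in \cite{TV84}. We must glue this extension to $f$. The two differ by a bounded, but not small, amount in the hyperbolic metric, so we need a large-scale form of Theorem \ref{t:sullivan}. The first step is a standard induction over cubes; compare \cite{EK,TV82}.

\begin{lemma}\label{l:eucl}
For every $\varepsilon>0$ there is $\delta(N,\varepsilon)>0$ with the following property. If $U\subset\RR^N$ is any set and $h:N_1(U)\to\RR^N$ is a $K$-quasiconformal embedding with $|h-\id|\leq\delta(N,\varepsilon)$, then $h$ agrees on $U$ with a $K'(N,\varepsilon,K)$-quasiconformal homeomorphism $h'$ of $\RR^N$ with $|h'-\id|\leq\varepsilon$.
\end{lemma}

\begin{proof}
After a dilation, assume that $h$ is defined on $N_{10\sqrt N}(U)$. Split the closed unit lattice cubes that meet $U$ into $J=7^N$ classes, so that within a class the cubes $7Q$ have disjoint interiors. Let $F_i$ be the union of the cubes in the first $i$ classes, and let $r_i=2^{-i-2}$. We construct homeomorphisms $g_i$ of controlled dilatation with $g_i=h$ on $N_{r_i}(F_i)$ and $|g_i-\id|\leq\varepsilon_i$. Start with $g_0=\id$.

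The map $k=g_{i-1}^{-1}\circ h$ is the identity on $N_{r_{i-1}}(F_{i-1})$, and $|k-\id|\leq\varepsilon_{i-1}+\delta$. For $Q$ in class $i$, put
\begin{align*}
\Omega_Q&=\Int(7Q)\cap\big(\Int(2Q)\cup N_{r_{i-1}}(F_{i-1})\cup(\RR^N\setminus3Q)\big),\\
F_Q&=6Q\cap\big(\overline{N_{r_i}(F_{i-1}\cup Q)}\cup(\RR^N\setminus\Int(4Q))\big).
\end{align*}
Let $k_Q=k$ on $\Int(2Q)$ and $k_Q=\id$ on the rest of $\Omega_Q$. This is a quasiconformal embedding if $\varepsilon_{i-1}+\delta<1/2$. Up to translation, there are only finitely many pairs $(\Omega_Q,F_Q)$. So if $\varepsilon_{i-1}+\delta$ is small in terms of $N$ and $\varepsilon_i$, Theorem \ref{t:sullivan} gives homeomorphisms $k_Q'$ with $k_Q'=k_Q$ on $F_Q$ and $|k_Q'-\id|\leq\varepsilon_i/2$.

Each $k_Q'$ is the identity on $6Q\setminus\Int(4Q)$, and hence preserves $4Q$. Let $k'=k_Q'$ on each $4Q$ and $k'=\id$ elsewhere. Then $k'=k$ on $N_{r_i}(F_i)$, and we put $g_i=g_{i-1}\circ k'$. It remains to choose $\varepsilon_J=\varepsilon$, $\varepsilon_{J-1},\dots,\varepsilon_0$, and $\delta$, in this order, with $\varepsilon_{i-1}\leq\varepsilon_i/2$. Then $h'=g_J$.
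\end{proof}

Let $\HH=\RR^{N-1}\times(0,\infty)$. In the rest of this section, neighborhoods $N_R$ and displacements refer to the hyperbolic metric of $\HH$, unless other coordinates are specified.

\begin{lemma}\label{l:hyp}
For every $C_0$ there is $R=R(N,C_0)$ with the following property. Let $U\subset\HH$, and let $h:N_R(U)\to\HH$ be a $K$-quasiconformal embedding with displacement at most $C_0$. Then $h$ agrees on $U$ with a quasiconformal homeomorphism of $\HH$ whose dilatation and displacement are bounded in terms of $N$, $C_0$, and $K$.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{l:eucl}, put $\delta_2=\min\{\delta(N,1),1/2\}$ and $\delta_1=\min\{\delta(N,\delta_2/2),\delta_2/2\}$. Let $\ell=2C_0/\delta_1$ and $s=\ell^{-1}\log y$. For $j\in\mathbb Z$, use the coordinates
\[
T_j(x,y)=\left(P^{-1}e^{-20j\ell}x,\ s\right)\in\RR^N .
\]
The map $h$ changes $\log y$ by at most $C_0$, and changes $x$ by at most $C(C_0)y$. So we can fix $P=P(N,C_0)$ such that, in the coordinates $T_j$, it moves points with $s\leq20j+7$ by at most $\delta_1$. On $\{|s-20j|\leq25\}$, the Euclidean metric in these coordinates is comparable to the hyperbolic metric, uniformly in $j$. Choose $R_1$ so that each unit $T_j$-ball centered in $\{|s-20j|\leq20\}$ lies in the concentric hyperbolic ball of radius $R_1$. Put $R=2R_1$ and $U_1=N_{R_1}(U)$.

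First apply Lemma \ref{l:eucl}, in the coordinates $T_j$, to the set
\[
(U_1\cap\{|s-20j|\leq5\})\cup\{|s-20j|\geq9\}.
\]
Use $h$ on the unit neighborhood of the first part and the identity on that of the second. We obtain homeomorphisms supported in the disjoint slabs $\{|s-20j|\leq9\}$, with $T_j$-displacement at most $\delta_2/2$. Together they form a homeomorphism $h_1$ of $\HH$.

The embedding $k=h_1^{-1}\circ h$ is the identity on $U_1\cap\{\dist(s,20\mathbb Z)\leq5\}$. In the coordinates $T_j$, it moves points with $20j-20\leq s\leq20j$ by at most $\delta_2$, because $T_j$ contracts the variable $x$ more than $T_{j-1}$ does. Let $X_j=\{20j-18<s<20j-2\}$. Apply Lemma \ref{l:eucl}, in the coordinates $T_j$, to $(U\cap X_j)\cup(\HH\setminus X_j)$. Use $k$ on the unit neighborhood of the first part and the identity on that of the second. These definitions agree on the overlap. They define an embedding, since a point that $k$ sends into the second neighborhood has $\dist(s,20\mathbb Z)<4$ and so is fixed by $k$.

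We obtain homeomorphisms supported in the slabs $X_j$. Together they form a homeomorphism $h_2$ with $h_2=k$ on $U$. Then $h_1\circ h_2$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext1}]
We may assume that $f$ is sense-preserving. Let $\varphi_t=\varphi*\psi_t$, where now $\psi$ is a radial mollifier supported in $B^n(0,1)$. For an injective linear map $a:\RR^n\to\RR^N$, let $\nu(a)$ be the vector normal to its range with $|\nu(a)|=|a|$ and $\det(a,\nu(a))>0$. Wherever it makes sense, define
\[
g_0(x,y)=\varphi_{|y|}(x)+y\,\nu\big(D\varphi_{|y|}(x)\big),\qquad y\neq0 .
\]
Given $R'\geq4$, $\Lambda\geq2R'$, and $\varepsilon_0>0$, call $p=(x_0,t_0)$ \emph{good} if $\omega_\varphi(x_0,\Lambda t_0)\leq\varepsilon_0$. Put
\[
Z(p)=\{(x,y):|x-x_0|\leq R't_0,\ t_0/R'\leq|y|\leq R't_0\}.
\]
Let $p$ be good, let $A$ be the minimizing affine map on $B^n(x_0,\Lambda t_0)$, and put $\hat A(x,y)=A(x)+y\,\nu(A')$. If $\varepsilon_0$ is small, then by Lemma \ref{l:unif} the singular values of $\hat A'$ are $\sim\rho_\varphi(p)$, with constants independent of $R'$ and $\Lambda$. Since $\varphi_t=A+(\varphi-A)*\psi_t$, the map $g_0$ is defined on $Z(p)$, and there
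\begin{equation}\label{e:model}
t_0^{-1}|g_0-\hat A|+|Dg_0-\hat A'|\lesssim_{R',\Lambda}\omega_\varphi(x_0,\Lambda t_0)\,\rho_\varphi(p).
\end{equation}
So for small $\varepsilon_0$, the map $g_0$ is an embedding with dilatation $\lesssim1$ on each of the two convex components of $Z(p)$. Put $h=f^{-1}\circ g_0$.

\emph{Claim.} There is $C_0=C_0(N,K)$ such that, for every $R'$, we can choose $\Lambda$ and then $\varepsilon_0$ so that the following holds. For all good $p$, the map $h$ sends each component of $Z(p)$ into the half-space that contains it, with hyperbolic displacement at most $C_0$.

If not, take counterexamples $f_j$ with $\Lambda=j$, normalized by $p=(0,1)$, $f_j(0)=0$, and $\rho_{\varphi_j}(p)=1$. By Lemma \ref{l:unif} and \eqref{e:model}, we may take $\varepsilon_0$ so small that $|\varphi_j-A_j|\leq1/j$ on $B^n(0,j)$ and $|g_{0,j}-\hat A_j|\leq1/j$ on $Z(p)$. Along a subsequence, $f_j\to f_\infty$ and $A_j\to A=f_\infty|_{\RR^n}$. Thus $h_j\to h_\infty=f_\infty^{-1}\circ\hat A$ uniformly on $Z(p)$.

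The map $h_\infty$ is sense-preserving and fixes $\RR^n$ pointwise, so it preserves each half-space. It is $\eta$-quasisymmetric with $\eta$ depending only on $N$ and $K$. For $z=(x,y)$, comparison with points of $\RR^n$ gives
\[
|h_\infty(z)-x|\leq\eta(1)|y|,\qquad\dist(h_\infty(z),\RR^n)\geq|y|/\eta(1).
\]
So its displacement is at most some $C_1(N,K)$. With $C_0=C_1+1$ we have a contradiction, and the claim follows.

Take $R=R(N,C_0)$ from Lemma \ref{l:hyp}. Choose $R'$ so that $N_{R+2C_0}(W(p)\cap\HH)\subset Z(p)$, and then choose $\Lambda$ and $\varepsilon_0$. Let $U$ be the union of the sets $W(p)\cap\HH$ over all good $p$. Two points of $N_R(U)$ with the same image under $h$ are within distance $2C_0$. They lie in one component of some $Z(p)$ with $p$ good, and so they coincide. Hence Lemma \ref{l:hyp} gives a homeomorphism $h'$ of $\HH$ with $h'=h$ on $U$.

Do the same in the lower half-space. Since the displacements are bounded, the two maps extend by the identity on $\RR^n$ to a homeomorphism $h'$ of $\RR^N$, which is quasiconformal. Put $g=f\circ h'$. If $p$ is good, then $g=g_0$ on $W(p)$, and \eqref{e:ext} follows from \eqref{e:model}. If $p$ is not good, then \eqref{e:ext} holds because $G_g$ is bounded.
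\end{proof}

\section{Extensions II: arbitrary codimension}\label{s:ext2}

The proof of Theorem \ref{t:ext2} adapts Klee's trick \cite{Kl}. One shear carries $\RR^n$ to the graph of $\varphi$, and another carries $\varphi(\RR^n)$ to the same graph. Neither shear need be quasiconformal, but we arrange that their distortions cancel. Put $\Sigma=\varphi(\RR^n)$, $d(w)=\dist(w,\Sigma)$, and $\rho=\rho_\varphi$.

\subsection*{Step 1: smoothing $\varphi$ and its inverse}
With $\psi$ as in the proof of Theorem \ref{t:ext1}, put
\[
P_1(x,t)=\varphi*\psi_t(x),\qquad m_1(x,t)^2=t^{-2}\int|\varphi(x')-P_1(x,t)|^2\,\psi_t(x-x')\,dx' .
\]
Then $m_1\sim\rho$, $|P_1(x,t)-\varphi(x)|\leq t\rho$, and $|\nabla P_1|+t|\nabla m_1|\lesssim\rho$.

Next let $w\in\RR^D$ and $d(w)<1.1\tau$. Choose $x_w$ with $|\varphi(x_w)-w|=d(w)$, and let $r=r(w,\tau)$ be the diameter of $\varphi^{-1}(B^D(w,2\tau))$. Fix a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[4,\infty)$. The weight $\chi(|\varphi(x)-w|^2/\tau^2)$ vanishes off $B^n(x_w,r)$. By (Q2), it equals $1$ on $B^n(x_w,cr)$ for some $c\sim1$, and
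\begin{equation}\label{e:rtau}
\diam\varphi(B^n(x_w,r))\sim\tau .
\end{equation}
Let $p$ be the probability measure on $\RR^n$ proportional to this weight, and put
\[
P_2(w,\tau)=\int x\,dp,\qquad m_2(w,\tau)^2=\frac{\int|x-P_2|^2\,dp}{\int|\varphi-\int\varphi\,dp|^2\,dp}.
\]
These functions are smooth, $m_2\sim r/\tau$, and $|P_2-x_w|\leq r$. Differentiating the weight gives $|\nabla P_2|+\tau|\nabla m_2|\lesssim r/\tau$.

By (Q1) and \eqref{e:rtau}, we can fix $\ell\geq1$ such that, for $i=1,2$, the quantity $t\,m_i(\xi,t)$ grows by a factor of at least $e$ when $t$ is multiplied by $e^\ell$. Define
\[
\log\mu_i(\xi,t)=\frac1\ell\int_0^\ell\log m_i(\xi,e^st)\,ds .
\]
Then
\begin{equation}\label{e:mu}
\mu_i\sim m_i,\qquad|\nabla P_i|+t|\nabla\mu_i|\lesssim\mu_i,\qquad\partial_t(t\mu_i)\geq\mu_i/\ell .
\end{equation}

\subsection*{Step 2: the shears}
For a large constant $M$, define maps of $\RR^n\times\RR^D$ by
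\begin{align*}
S_1(x,y)&=\big(x,\ P_1(x,t)+M\mu_1(x,t)y\big),&t&=|y|,\\
S_2(v,w)&=\big(P_2(w,\tau)+M\mu_2(w,\tau)v,\ w\big),&\tau&=(|v|^2+d(w)^2)^{1/2}.
\end{align*}
They extend continuously to $t=0$ and $\tau=0$ by $S_1(x,0)=S_2(0,\varphi(x))=(x,\varphi(x))$. The derivative of the first component of $S_2$ with respect to $v$ is
\[
M\mu_2I+M\,\partial_\tau\mu_2\,\frac{v\otimes v}\tau+\partial_\tau P_2\otimes\frac v\tau .
\]
By \eqref{e:mu}, its quadratic form is at least $(M/\ell-C)\mu_2$ on unit vectors. The same computation applies to $S_1$. Fix $M$ so large that $M/\ell-C\geq1$ and
\begin{gather}
|P_1(x,t)+M\mu_1(x,t)y-\varphi(x)|\sim t\rho(x,t),\label{e:M1}\\
M\mu_2(w,\tau)|v|>2r(w,\tau)\quad\text{if }|v|\geq d(w),\ v\neq0.\label{e:M2}
\end{gather}
On each fiber, $S_1$ and $S_2$ are then strictly monotone and proper, and hence bijective. By invariance of domain, both maps are homeomorphisms. They are locally bi-Lipschitz off $\RR^n\times\{0\}$ and $\{0\}\times\Sigma$, respectively. Put $g=S_2^{-1}\circ S_1$. Then $g(x,0)=(0,\varphi(x))$. A permutation of the coordinates in the target will give the form stated in the theorem.

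\subsection*{Step 3: quasiconformality}
Let $y\neq0$ and $(v,w)=g(x,y)$, so that $x=P_2+M\mu_2v$. We claim that
\begin{equation}\label{e:scales}
\tau\sim|w-\varphi(x)|\sim t\rho(x,t),\qquad r\sim t .
\end{equation}
The second comparison is \eqref{e:M1}. Since $|x-x_w|\lesssim r$, estimate \eqref{e:rtau} gives $|w-\varphi(x)|\lesssim\tau$. If $|v|\leq d(w)$, then $\tau\leq2|w-\varphi(x)|$. If $|v|>d(w)$, then $|x-P_2|>r$ by \eqref{e:M2}. But $P_2$ lies in the convex hull of $\varphi^{-1}(B^D(w,2\tau))$, so $|w-\varphi(x)|>2\tau$. This proves the first comparison. Now $\varphi(B^n(x,r))$ and $\varphi(B^n(x,t))$ both have diameter $\sim\tau$, and $r\sim t$ follows from (Q1).

Write $\rho=\rho(x,t)$. By \eqref{e:scales}, $\mu_1\sim\rho$ and $\mu_2\sim1/\rho$. Let $T$ be the block diagonal matrix with blocks $I_n$ and $\rho^{-1}I_D$. The matrices $T\,DS_1(x,y)$ and $\rho T\,DS_2(v,w)$ are block triangular. By \eqref{e:mu} and Step 2, they and their inverses are bounded. So, almost everywhere, all singular values of
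\[
Dg=\rho\,(\rho T\,DS_2)^{-1}(T\,DS_1)
\]
are $\sim\rho$. Thus $g$ is quasiconformal off $\RR^n$, and hence on $\RR^{n+D}$.

\subsection*{Step 4: the oscillation of $G_g$}
The construction commutes with translations and dilations of the domain and the target of $\varphi$. So it suffices to prove \eqref{e:ext} at $(0,1)$, assuming $\varphi(0)=0$ and $\rho(0,1)=1$.

If $\varphi$ is an injective affine map $A$, then $P_1=A$ and $m_1$ is constant. Moreover, the image of $p$ under $A$ is rotationally symmetric about the orthogonal projection $\pi w$ of $w$ to $A(\RR^n)$. Hence $P_2=A^{-1}\pi w$ and $m_2^2=\frac1n\tr\big((A'^TA')^{-1}\big)$. So in this case $S_1$ and $S_2$ are affine.

In general, \eqref{e:scales} shows that $\tau\sim1$ and $|w|\lesssim1$ on $g(W(0,1))$. Hence there is $\Lambda\sim1$ such that all integrals used to define $S_1$ on $W(0,1)$ and $S_2$ on $g(W(0,1))$ are supported in $B^n(0,\Lambda)$. After enlarging $\Lambda$, this is also true of the integrals formed, at the same points, from any affine map $A$ with $|A(0)|\leq1$ whose singular values are $\sim1$ as in Lemma \ref{l:unif}.

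Put $\omega=\omega_\varphi(0,\Lambda)$. Since $G_g$ is bounded, we may assume that $\omega$ is small. Let $A$ be the minimizing map. By Lemma \ref{l:unif}, $\dist(w,A(\RR^n))<1.1\tau$ at the points in question, so $P_2$ and $m_2$ are defined there for $A$ as well.

Each of $P_i$, $\log m_i$, and their first derivatives is a smooth function of finitely many integrals $\int_{B^n(0,\Lambda)}F(x',\varphi(x'))\,dx'$. Here $F$ is uniformly Lipschitz in its second variable on bounded sets, and the denominators that occur are $\sim1$. Replacing $\varphi$ by $A$ therefore changes these quantities by $O(\omega)$. So, up to errors $O(\omega)$, the functions $\nabla_xP_1$, $\nabla_wP_2$, $\mu_1$, and $\mu_2$ are constant, while $\partial_tP_1$, $\partial_\tau P_2$, $\nabla\mu_1$, and $\nabla\mu_2$ vanish.

Since $t$ and $\tau$ are $1$-Lipschitz, $DS_1$ has oscillation $O(\omega)$ on $W(0,1)$, and $DS_2$ has essential oscillation $O(\omega)$ on $g(W(0,1))$. By Step 3, the same holds for $Dg$ and $G_g$ on $W(0,1)$. This proves Theorem \ref{t:ext2}. \qed

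\section{Reparameterization of quasilines}\label{s:lines}

We prove Proposition \ref{p:repar} by building a doubling measure out of the bi-Lipschitz pieces. For a bounded interval $T$, put $d(T)=\diam\varphi(T)$.

Let $I$ be a compact interval. By BPBI and (Q2), there is a compact set $S_I\subset I$ such that $\Haus^1(\varphi(S_I))\gtrsim d(I)$ and $\varphi(S_I)$ is uniformly bi-Lipschitz equivalent to a subset of $\RR$. Choosing it first in the middle third of $I$, we may add the endpoints of $I$ to it. For $I=\RR$, put $S_I=\{0\}$.

Cut each component of $I\setminus S_I$ into closed Whitney intervals $J$ with $|J|=\dist(J,S_I)$, by halving repeatedly toward the endpoints. (For $I=\RR$, use $\pm[2^k,2^{k+1}]$.) Call these the \emph{children} of $I$. Let $\mathcal T$ consist of $\RR$ and all its descendants. Put $\sigma_I(X)=\Haus^1(\varphi(X\cap S_I))$.

\begin{lemma}\label{l:gaps}
If a compact interval $T\subset I$ meets $S_I$, then, with $J$ ranging over the children of $I$,
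\[
d(T)\lesssim\sigma_I(T)+\sum_{J\subset T}d(J)\leq\sigma_I(T)+\sum_{J\cap T\neq\emptyset}d(J)\lesssim d(T).
\]
\end{lemma}

\begin{proof}
Let $O$ range over the components of $T\setminus S_I$. Projecting $\varphi(T)$ to a line gives $d(T)\leq\sigma_I(T)+\sum d(O)$. Each $O$ has an endpoint in $S_I$, and so contains a child of length at least $|O|/4$. This proves the first inequality.

The children that meet $O$ have lengths at most $|O|$, with at most two of each length in a geometric sequence. By (Q1), they contribute $\lesssim d(O)$. Also $\sigma_I(T)\lesssim d(T)$. So it remains to show that $\sum d(O)\lesssim d(T)$. Discarding at most two components, we may assume that $O=(a,b)$ with $a,b\in S:=S_I\cap T$.

Let $h:S\to\RR$ be $\varphi$ followed by the bi-Lipschitz embedding. The disjoint compact sets $h(S\cap(-\infty,a])$ and $h(S\cap[b,\infty))$ cover $h(S)$. So between $h(a)$ and $h(b)$ there is a component $O^*$ of $\RR\setminus h(S)$ with endpoints $h(a')$ and $h(b')$, where $a'\leq a<b\leq b'$. Then
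\[
d(O)\leq d([a',b'])\sim|O^*|\leq|h(a)-h(b)|\lesssim d(O).
\]
By (Q1), $|O|\sim b'-a'$. Hence each $O^*$ comes from boundedly many $O$, and $\sum d(O)\lesssim\diam h(S)\lesssim d(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:repar}]
For bounded $I\in\mathcal T$, put $m_I=\sigma_I(I)+\sum_Jd(J)$, summing over the children. Then $m_I\sim d(I)\sim\sigma_I(I)$. Put $c_\RR=1$, and for a child $J$ of $I$ put $c_J=c_Id(J)/m_J$, so that $c_J\sim c_I$. Define
\[
\mu=\sum_{I\in\mathcal T}c_I\sigma_I .
\]
We have $c_Im_I=c_I\sigma_I(I)+\sum_Jc_Jm_J$, and the first term is a definite fraction of the total. Iterating, we get $\mu(J)=c_Jm_J=c_Id(J)$ for each child $J$ of $I$. Also $\mu(S_J)\sim\mu(J)$. By Lemma \ref{l:gaps}, $\mu(T)\sim c_Id(T)$ whenever $T\subset I$ meets $S_I$.

For any nondegenerate compact interval $T$, let $I(T)$ be the smallest member of $\mathcal T$ that contains it. We claim that
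\begin{equation}\label{e:muT}
\mu(T)\sim c_{I(T)}d(T).
\end{equation}
Put $I=I(T)$. We may assume that $T$ misses $S_I$. Then $T$ is a finite union of pieces $T\cap J$, where $J$ is a child of $I$. Each piece contains an endpoint of $J$, and so meets $S_J$. Hence $\mu(T)\sim c_I\sum d(T\cap J)$. The sum is at least $d(T)$. It is $\lesssim d(T)$ by (Q1), since all but two of the pieces are Whitney intervals from one component. This proves \eqref{e:muT}.

Suppose that $T$ lies in a child $J$ of $I(3T)$. Then $\dist(T,\partial J)<|T|$, so no child of $J$ contains $T$. Thus $I(T)$ is $I(3T)$ or one of its children, and \eqref{e:muT} shows that $\mu$ is doubling. Hence $\kappa(x)=\int_0^xd\mu$ is a quasisymmetric homeomorphism of $\RR$.

Given $T$, put $I=I(T)$. Let $E$ be the set of points of $T$ that lie in $S_{I'}$, where $I'$ is $I$, a child of $I$, or a grandchild of $I$. If $x<x'$ lie in $E$, then $I([x,x'])$ is at most two generations below $I$. By \eqref{e:muT},
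\[
|\kappa(x)-\kappa(x')|\sim c_I|\varphi(x)-\varphi(x')|,\qquad|\kappa(T)|\sim c_Id(T).
\]
So $\varphi\circ\kappa^{-1}$ is uniformly bi-Lipschitz on $\kappa(\overline E)$ at the scale of $\kappa(T)$.

Finally, let $J$ be a child of $I$ that meets $T$. Then $T\cap J$ contains an endpoint of $J$. By Lemma \ref{l:gaps}, with $J'$ ranging over the children of $J$,
\[
\mu(T\cap J)\lesssim\mu(T\cap S_J)+\sum_{J'\subset T\cap J}\mu(J')\lesssim\mu(E\cap J).
\]
Sum over $J$ and add $\mu(T\cap S_I)$. This gives $|\kappa(E)|=\mu(E)\gtrsim\mu(T)=|\kappa(T)|$. Hence $\varphi\circ\kappa^{-1}$ has big pieces.
\end{proof}

\end{document}
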